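\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\dimH}{\dim_{\mathsf H}}

\begin{document}

\title[Approximation by the orbit of 1: a short proof]
{Diophantine approximation by the orbit of 1 under beta-transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Persson, Wang and Wu showed that the set of $\beta>1$ such that
$|T_\beta^n1-x_0|<\beta^{-\ell_n}$ for infinitely many $n$ has Hausdorff
dimension $1/(1+\alpha)$, where $\alpha=\liminf \ell_n/n$. We give a short
self-contained proof, which uses no symbolic dynamics, no measure-theoretic
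result on typical bases and no transference principle. Both dimension bounds
are derived from the recursion
$T_\beta^{n+1}1=\beta\,T_\beta^n1 \bmod 1$, read as a relation between
functions of $\beta$. One argument covers every target in $[0,1]$, including
targets that are Lipschitz functions of $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

A shrinking target problem, in the sense of Hill and Velani \cite{HV}, asks for
the size of the set of points whose orbits under a given map enter a
prescribed sequence of small balls infinitely often. There is a companion
problem in which the starting point is fixed and the map runs through a family.
One then measures a set of parameters.

We study the companion problem for R\'enyi's \cite{Re} transformations
\[
T_\beta x=\beta x-\lfloor\beta x\rfloor,\qquad x\in[0,1],\quad \beta>1.
\]
The natural starting point is $1$, because its orbit determines which digit
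sequences occur in base $\beta$ \cite{Pa}. Schmeling \cite{Sch} proved that
this orbit is dense in $[0,1]$ for Lebesgue almost every $\beta$. Persson and
Schmeling \cite{PS} found the dimension of the set of $\beta$ for which it
approaches $0$ at a given exponential rate. General targets were treated by Li,
Persson, Wang and Wu. Throughout, $\dimH$ is Hausdorff dimension,
\[
\alpha=\liminf_{n\to\infty}\frac{\ell_n}{n}\in[0,\infty],
\]
and $1/(1+\alpha)$ is read as $0$ when $\alpha=\infty$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{LPWW}}]\label{thm:LPWW}
Suppose that $x\colon(1,\infty)\to[0,1]$ is a constant or, more generally, a
Lipschitz function, and that the positive integers $\ell_n$ tend to infinity.
Then
\[
\dimH\big\{\beta>1: |T_\beta^n1-x(\beta)|<\beta^{-\ell_n}
\text{ for infinitely many } n\big\}=\frac1{1+\alpha}.
\]
\end{thm}

The purpose of this note is to give a simpler proof. We prove the following
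form of the theorem, which takes no extra work. Theorem~\ref{thm:LPWW} is the
case $x_n=x$, $W=(1,\infty)$.

\begin{thm}\label{thm:main}
Let $x_n\colon(1,\infty)\to[0,1]$, $n\ge1$, be functions with a common
Lipschitz constant $L$, and let $\ell_n\ge0$ be real numbers. Put
\[
E_n=\big\{\beta>1:|T_\beta^n1-x_n(\beta)|<\beta^{-\ell_n}\big\},\qquad
E=\bigcap_{N\ge1}\bigcup_{n\ge N}E_n .
\]
Then $\dimH(E\cap W)=1/(1+\alpha)$ for every interval $W\subset(1,\infty)$ of
positive length.
\end{thm}

The graph of $\beta\mapsto T_\beta^n1$ consists of increasing branches, each
starting at height $0$, with slope about $\beta^n$. Among any $n$ consecutive
branches, one climbs all the way to height $1$. Such a branch cannot be very
narrow, which limits the number of branches and gives the upper bound. It must
also meet the graph of the target, which gives the lower bound. The next two
remarks compare this with earlier work.

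\begin{rem}[Earlier proofs]
The proof in \cite{LPWW} is symbolic. It uses the theorems of Parry and
R\'enyi on admissible words, Schmeling's description of cylinders and a theory
of recurrence times of words. It then builds one Cantor set for targets below
$1$ and another for the target $1$, and modifies the argument for Lipschitz
targets.

The work closest to ours is that of L\"u and Wu \cite{LW}, who allow any
starting point in $(0,1]$ and any sequence of constant targets. They work with
full cylinders in parameter space and with a transference principle; we follow
the account of their work in \cite[Sections 1 and 2]{LWW}. L\"u, Wang and Wu
\cite{LWW} go on to prove a zero--full law for Lebesgue measure. In that
treatment the cylinders are located through lexicographically maximal words,
and are counted by the theorems of Parry and R\'enyi. Aspenberg and Persson
\cite{AP} avoid symbolic dynamics and handle nonlinear families, but they need
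Schnellmann's theorem on typical parameters and large deviation estimates.
\end{rem}

\begin{rem}[What is borrowed]
The statement that one of any $n$ consecutive cylinders is full
(Proposition~\ref{pro:full}) is not new. It goes back to \cite{PS}, and appears
in \cite[Section 3.3]{LPWW} and, with $n+1$ cylinders, in \cite{LW}. Bugeaud
and Wang \cite{BW} proved its analogue for a fixed base and applied it to
shrinking targets. The observation that only the last subcylinder can fail to
be full is also known. For a fixed base it underlies R\'enyi's count of words
and is used in \cite[Section 3]{LWW}; for parameter space see \cite{LW}.
Monotonicity of the branches is \cite[Lemma 4.1]{LPWW}, and our Cantor set is
of the textbook kind \cite[Examples 4.6 and 4.7]{Fal}.

The simplification lies in how these facts are obtained and combined. They come
from two short inductions, with no combinatorics of words. The same proposition
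serves for both bounds, and the intermediate value theorem deals with all
targets at once. None of the results quoted above is used in the proof.
\end{rem}

A survey of the dimension theory of shrinking targets is given in \cite{HHL}.

\section{Preliminary}

We write $|U|$ for the diameter of a set $U\subset\mathbb R$. For $\beta\ge1$
define
\[
f_0(\beta)=1,\qquad
f_{n+1}(\beta)=\beta f_n(\beta)-\lfloor\beta f_n(\beta)\rfloor .
\]
Thus $f_n(\beta)=T_\beta^n1$ for $\beta>1$. The value $\beta=1$ is included
only so that all the intervals below are half-open.

\begin{dfn}
A \emph{cylinder of order $n\ge1$} is a nonempty set of the form
\[
\big\{\beta\ge1:\lfloor\beta f_{k-1}(\beta)\rfloor=j_k \text{ for }
1\le k\le n\big\},\qquad j_1,\dots,j_n\in\mathbb Z .
\]
A cylinder $I$ of order $n$ is \emph{full} if $f_n(I)=[0,1)$. The cylinders of
order $n+1$ contained in $I$ are its \emph{children}, and $I$ is their
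\emph{parent}.
\end{dfn}

The cylinders of order $1$ are the intervals $[j,j+1)$, $j\ge1$. There
$f_1(\beta)=\beta-j$, so they are all full.

\begin{lem}\label{lem:branch}
Let $I$ be a cylinder of order $n$.
\begin{enumerate}
\item $I$ is a bounded interval $[u,v)$, on which $f_n$ is a polynomial with
\[
f_n(u)=0,\qquad \beta^{n-1}\le f_n'(\beta)\le n\beta^{n-1}.
\]
\item $I$ has finitely many children, and each of them except possibly the
rightmost is full.
\item If $I$ is full, then it has at least two children.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds for $n=1$. We assume (1) for $I$, and deduce (2) and (3)
for $I$ and (1) for its children. On $I$ the polynomial
$g(\beta)=\beta f_n(\beta)$ satisfies $g(u)=0$, and $g'=f_n+\beta f_n'$ with
$0\le f_n<1$. Therefore
\[
\beta^n\le g'(\beta)\le(n+1)\beta^n ,
\]
and $g$ maps $I$ increasingly onto a bounded interval $[0,c)$. The children of
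$I$ are the intervals $\{\beta\in I: j\le g(\beta)<j+1\}$ for the integers
$0\le j<c$. On the $j$th child $f_{n+1}=g-j$, and its image is
$[0,\min\{1,c-j\})$. This gives (2), and (1) for the children. If $I$ is full,
then $c=v>1$, which gives (3).
\end{proof}

So the cylinders of order $n$ partition $[1,\infty)$ into intervals, and each
bounded set meets finitely many of them.

\section{Distribution of full cylinders in parameter space}

\begin{pro}\label{pro:full}
Any $n$ consecutive cylinders of order $n$ include a full one.
\end{pro}

\begin{proof}
This is true for $n=1$; assume it for $n$. Suppose that $I_0,I_1,\dots,I_n$,
listed from left to right, are consecutive cylinders of order $n+1$, none of
them full. By Lemma~\ref{lem:branch}(2), each is the rightmost child of its
parent. For $j\ge1$, the cylinder $I_j$ therefore begins where the parent of
$I_{j-1}$ ends, so it is also the leftmost child of its own parent. Hence
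$I_1,\dots,I_n$ are only children. Their parents are $n$ consecutive cylinders
of order $n$, and by Lemma~\ref{lem:branch}(3) none of these is full. This
contradicts the induction hypothesis.
\end{proof}

Fix $1<a<b$, and let $I$ be a cylinder of order $n$. The slope bounds in
Lemma~\ref{lem:branch}(1), together with $0\le f_n<1$, give
\begin{align}
|I\cap[a,b]|&\le a^{1-n}, \label{eq:short}\\
|I|&\ge \frac{1}{nb^{n-1}}\qquad\text{if $I$ is full and } I\subset[a,b].
\label{eq:long}
\end{align}

\begin{cor}\label{cor:count}
Let $n\ge1$ and $\delta_n=(n+2)a^{1-n}$.
\begin{enumerate}
\item At most $3n^2b^n$ cylinders of order $n$ meet $[a,b]$.
\item Every open interval $J\subset[a,b]$ of length $\delta_n$ contains a full
cylinder of order $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apart from the first and the last, the cylinders meeting $[a,b]$ lie inside
it. Group these inner ones into blocks of $n$ consecutive cylinders, with fewer
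than $n$ left over. Each block includes a full cylinder, so by \eqref{eq:long}
there are at most $(b-a)nb^{n-1}\le nb^n$ blocks. The total is at most
$n^2b^n+n+1\le3n^2b^n$.

(2) By \eqref{eq:short}, $J$ meets at least $n+2$ cylinders of order $n$, so it
contains $n$ consecutive ones. Apply Proposition~\ref{pro:full}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: upper bound}

\begin{pro}\label{pro:upper}
For $1<a<b$,
\[
\dimH(E\cap[a,b])\le\frac1{1+\alpha}\,\frac{\log b}{\log a}.
\]
\end{pro}

\begin{proof}
Let $n$ be so large that $a^{n-1}\ge2L$, and let $I$ be a cylinder of order
$n$. Put $h=f_n-x_n$. If $\beta<\beta'$ both lie in $E_n\cap I\cap[a,b]$, then
Lemma~\ref{lem:branch}(1) gives
\[
\tfrac12a^{n-1}(\beta'-\beta)\le(a^{n-1}-L)(\beta'-\beta)
\le h(\beta')-h(\beta)<2a^{-\ell_n}.
\]
By Corollary~\ref{cor:count}(1), $E_n\cap[a,b]$ is thus covered by at most
$3n^2b^n$ sets of diameter at most $4a^{1-n-\ell_n}$. If $s$ exceeds the stated
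bound, then $b\,a^{-s(1+\alpha)}<1$, and the root test shows that
\[
\sum_{n\ge1}3n^2b^n\big(4a^{1-n-\ell_n}\big)^s<\infty .
\]
Since $E\subset\bigcup_{n\ge N}E_n$ for every $N$, the $s$-dimensional
Hausdorff measure of $E\cap[a,b]$ is zero.
\end{proof}

For any $\eta>0$, countably many intervals of the form $[a,a^{1+\eta}]$ cover
$(1,\infty)$. Hence $\dimH E\le(1+\eta)/(1+\alpha)$, and letting $\eta\to0$
gives the upper bound in Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: lower bound}

We may assume that $\alpha<\infty$. Fix $[a,b]\subset W$ with $a<b$, and fix
\begin{equation}\label{eq:s}
0<s<\frac1{1+\alpha}\,\frac{\log a}{\log b};
\end{equation}
in particular $s<1$. It suffices to prove that $\dimH(E\cap[a,b])\ge s$, since
$b$ may be taken as close to $a$ as we like.

\subsection{Hitting the target}
Put
\[
\delta_n=(n+2)a^{1-n},\qquad \rho_n=\frac{b^{-n-\ell_n}}{2n}.
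\]

\begin{lem}\label{lem:hit}
For all large $n$, every open interval $J\subset[a,b]$ of length $\delta_n$
contains a closed interval of length $\rho_n$ that lies in $E_n$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:count}(2), $J$ contains a full cylinder $[u,v)$ of order
$n$, and $v-u\ge2\rho_n$ by \eqref{eq:long}. Extend $h=f_n-x_n$ continuously
from $[u,v)$ to $[u,v]$. Then
\[
h(u)=-x_n(u)\le0\le1-x_n(v)=h(v),
\]
so $h(\gamma)=0$ for some $\gamma\in[u,v]$. On $[u,v]$ the function $h$ has
Lipschitz constant $nb^{n-1}+L$, which is at most $nb^n$ for large $n$. Hence
every $\beta\in(u,v)$ with $|\beta-\gamma|<2\rho_n$ satisfies
\[
|h(\beta)|<2\rho_n\,nb^n=b^{-\ell_n}\le\beta^{-\ell_n},
\]
and so belongs to $E_n$. These $\beta$ form an open interval of length at least
$2\rho_n$, which contains a closed interval of length $\rho_n$.
\end{proof}

\subsection{Cantor subset}
Along a subsequence on which $\ell_n/n\to\alpha$, condition \eqref{eq:s} gives
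\[
\frac1n\log\big(\delta_n\rho_n^{-s}\big)\to-\log a+s(1+\alpha)\log b<0 ,
\]
so $\delta_n\rho_n^{-s}\to0$ along it. Starting from $r_0=b-a$, we can
therefore choose $n_1<n_2<\cdots$, all large enough for Lemma~\ref{lem:hit},
such that $d_k=\delta_{n_k}$ and $r_k=\rho_{n_k}$ satisfy
\[
2d_k\le r_{k-1},\qquad 2d_kr_k^{-s}\le r_{k-1}^{1-s}\qquad(k\ge1).
\]
With $m_k=\lfloor r_{k-1}/d_k\rfloor$, it follows that
\begin{equation}\label{eq:m}
m_k\ge\frac{r_{k-1}}{2d_k}\ge\frac{r_{k-1}^s}{r_k^s}.
\end{equation}

Generation $0$ is the interval $[a,b]$. Inside each interval of generation
$k-1$, which has length $r_{k-1}$, place $m_k$ disjoint open intervals of
length $d_k$, called \emph{$k$-cells}. In each $k$-cell choose, by
Lemma~\ref{lem:hit}, one closed interval of length $r_k$ lying in $E_{n_k}$.
These disjoint closed intervals form generation $k$. Let $\mathcal F_k$ be
their union. Then $r_k$ decreases to $0$, and
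\[
\mathcal F=\bigcap_{k\ge1}\mathcal F_k\subset E\cap[a,b].
\]

\subsection{Measure supported on $\mathcal F$}
Let $\mu$ be the measure on $\mathcal F$ of total mass $\mu_0=r_0^s$ that gives
every interval of generation $k$ the same mass $\mu_k=\mu_{k-1}/m_k$. By
\eqref{eq:m} and induction,
\[
\mu_k\le r_k^s,\qquad
\frac{\mu_k}{d_k}=\frac{\mu_{k-1}}{m_kd_k}\le2r_{k-1}^{s-1}.
\]
Let $U$ be an interval with $0<|U|<r_0$, and choose $k$ with
$r_k\le|U|<r_{k-1}$. The $k$-cells are disjoint and each has mass $\mu_k$, and
$U$ meets at most $|U|/d_k+2$ of them. As $s<1$,
\[
\mu(U)\le\Big(\frac{|U|}{d_k}+2\Big)\mu_k
\le2|U|\,r_{k-1}^{s-1}+2r_k^s\le4|U|^s .
\]
Every cover of $\mathcal F$ by such intervals $U_i$ therefore has
$\sum_i|U_i|^s\ge\mu_0/4$. Hence $\dimH(E\cap[a,b])\ge\dimH\mathcal F\ge s$,
and Theorem~\ref{thm:main} is proved. \qed

\begin{rem}[Other starting points]
The same proof applies to the orbit of any $\xi\in(0,1)$, the setting of
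\cite{LW}. Take $f_0=\xi$, and call a cylinder $[u,v)$ of order $n$ full if
$f_n(\beta)\to1$ as $\beta\uparrow v$. In Lemma~\ref{lem:branch} the lower
slope bound becomes $\xi\beta^{n-1}$, and the leftmost cylinder starts at
height $f_n(1)=\xi$ instead of $0$. Since $\xi<1$, parts (2) and (3) still
hold, and so does Proposition~\ref{pro:full}. The leftmost cylinder is never
contained in $[a,b]$, so the rest is unchanged once $a^{n-1}$ is replaced by
$\xi a^{n-1}$ throughout.
\end{rem}

\end{document}
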